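# A necessary and sufficient Lopatinskii condition for mixed-order systems on the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuttiens and Sauer recently gave a sufficient condition for $L^p$-well-posedness of time-periodic boundary value problems for scalar mixed-order operators that admit an "admissible" factorization. We give a necessary and sufficient condition. It applies to arbitrary mixed-order systems, holds in $L^q(L^p)$ for all $1<p,q<\infty$, and needs no factorization hypothesis. For $p\ge2$ it says that one weighted Lopatinskii determinant is bounded below. For $p<2$ the boundary spaces must also satisfy a simple nondegeneracy condition. We prove in addition that the admissible factorization exists automatically.

## 1. Introduction

We study
$$Lu=f\ \text{ in }\mathbb T\times\mathbb R^n_+,\qquad B\gamma u=g\ \text{ on }\mathbb T\times\mathbb R^{n-1}$$
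for functions with zero time mean. Here $\gamma u$ is the vector of Cauchy data, and $L$ has several competing scalings, described by Newton polygons. The operator $B$ may contain time derivatives. As in [NS2], all operators are translation invariant.

### 1.1. Previous results

For a single scaling, the $L^q(L^p)$ theory is in [DHP]. Mixed order on the whole space, or in the boundary conditions only, is treated in [DK, DPZ, DV3].

For mixed order in the interior, there is an $L^2$ theory of scalar pencils [DMV, DV1]; for pencils with two scales, [DMV] also proves necessity. Douglis–Nirenberg systems of the special form $A(D)-\lambda$ are treated in [DV2, DF1], with necessity in [DF2]. Several of these papers allow variable coefficients, which we do not.

The best general result in our setting is **Theorem 5.13 of Neuttiens and Sauer [NS2]**. It concerns a scalar strongly $\mathcal N$-elliptic symbol $P$ and $p=q$. It assumes that $P$ is *admissible*: the factors $P^\pm$ carrying the roots in the upper and lower half-planes are again strongly $\mathcal N$-elliptic. From $B$ and $P^+$ one forms a square matrix $\mathfrak{BC}$. Its entries must obey upper bounds for two sets of order functions $(t_{j,k},s_{i,k})$, $k=0,1$. The conclusions are as follows.

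* If $\det\mathfrak{BC}\neq0$, the problem is well posed on a space of compatible data.
* If also the sums $\delta_k=\sum_i(t_{i,k}-s_{i,k})$ coincide and $\det\mathfrak{BC}$ is strongly $\mathcal N$-elliptic of that order, it is well posed for all data.

Admissibility is verified in [NS2] for quasi-homogeneous symbols and for the Cahn–Hilliard–Gurtin determinant. The general case is left open there and in [NS1]. The Cahn–Hilliard–Gurtin system itself is handled by a factorization specific to that system.

### 1.2. Setting

Let $n\ge2$, $1<p,q<\infty$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$; other periods follow by scaling. We write $x=x_n$, $\partial=\partial_x$ and $D=-i\partial$. The variable dual to $x$ is $z$, and the tangential frequency is $\zeta=(\tau,\xi')$. Put
$$\Omega=\{|\tau|\ge1\},\qquad Z=\{\zeta\in\Omega:\tau\in\mathbb Z\},$$
and let $\Omega_\pm,Z_\pm$ be the parts where $\pm\tau>0$. For $S=\mathbb R$ or $\mathbb R_\pm$, let $Y(S)$ be the space of functions in $L^q(\mathbb T;L^p(\mathbb R^{n-1}\times S))$ with zero time mean.

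We identify a function with its Fourier transform in $(t,x')$, a distribution on $Z\times S$. Smooth functions of $\zeta$ then act by multiplication.

**Symbols.** Let $\Theta^\alpha=\zeta^\alpha\partial_\zeta^\alpha$, always with $\alpha\in\{0,1\}^n$. Let $\mathcal M$ be the algebra of smooth $m$ on $\Omega$ with $\|m\|_{\mathcal M}=\max_\alpha\sup|\Theta^\alpha m|<\infty$. Let $\mathcal M'$ be the same algebra in the $n+1$ variables $(\zeta,z)\in\Omega\times\mathbb R$.

**Weights.** For $y\ge0$ put $\rho_y=|\tau|^y+\langle\xi'\rangle$. A *weight* is a finite product $w=|\tau|^c\prod_y\rho_y^{c_y}$ with real exponents. Its *order function* is
$$[w](\lambda)=c\lambda_2+\sum_yc_y\max(\lambda_1,y\lambda_2),\qquad\lambda\in[0,\infty)^2 .$$
A *Newton weight* with *slopes* $y_1\le\dots\le y_r$, $r\ge0$, is a function
$$\mathbf a(\zeta,z)=w\prod_{k=1}^r(\rho_{y_k}-iz).$$
Put $a_k=w\rho_{y_{k+1}}\cdots\rho_{y_r}$, and define $H^{\mathbf a}(S)$ by the norm $\sum_{k=0}^r\|a_k\partial^ku\|_{Y(S)}$.

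**The interior operator.** Let $L(\zeta,z)$ be a square matrix, polynomial in $z$, with smooth coefficients. We assume:

> **(N)** There are Newton weights $\mathbf t_j,\mathbf s_i$ such that $\tilde L=(\mathbf s_iL_{ij}/\mathbf t_j)$ has entries in $\mathcal M'$ and $\inf|\det\tilde L|>0$.

This is the notion of a strong mixed-order system in [NS2, §3.3]. Put $\mathbb E=\prod_jH^{\mathbf t_j}(\mathbb R_+)$ and $\mathbb F=\prod_iH^{\mathbf s_i}(\mathbb R_+)$.

**Boundary spaces.** For a weight $\rho$, let $X_\rho$ be the space of distributions $g$ on $Z$ with
$$\|g\|_{X_\rho}=\|\rho^{1/p}e^{-x\rho}g\|_{Y(\mathbb R_+)}<\infty .$$
We call $\rho$ the *direction* of $X_\rho$. For $p=q$ this is the directional Besov space of order zero from [NS2]; see Remark 3.

The Cauchy data $\gamma u$ have the components $\gamma_\kappa u=\partial^ku_j(0)$, where $\kappa=(j,k)$ and $0\le k<\deg\mathbf t_j$. Let $d$ be their number. Let $a_\kappa$ and $\rho_\kappa$ be the quantities $a_k$ and $\rho_{y_{k+1}}$ belonging to $\mathbf t_j$. The trace space of $\mathbb E$ is
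$$\mathcal E=W^{-1}\mathcal X,\qquad W=\operatorname{diag}(a_\kappa\rho_\kappa^{-1/p}),\qquad\mathcal X=\prod_\kappa X_{\rho_\kappa}.$$
For the boundary data, choose arbitrary weights $v_i,\sigma_i$, $1\le i\le\ell$, and put
$$\mathcal G=V^{-1}\mathcal Y,\qquad V=\operatorname{diag}(v_i),\qquad\mathcal Y=\prod_iX_{\sigma_i}.$$
Let $B(\zeta)$ be an $\ell\times d$ matrix. We assume:

> **(B)** $\tilde B=VBW^{-1}$ has entries in $\mathcal M$, and $B:\mathcal E\to\mathcal G$ is bounded.

By Lemma 1 below, (B) holds for every $q$ if
$$|\Theta^\alpha\tilde B_{i\kappa}|\lesssim\langle\log(\sigma_i/\rho_\kappa)\rangle^{-2}.\tag{1.1}$$

**The determinant.** Let $K(\zeta)$ be the space of decaying solutions of $L(\zeta,D)u=0$ on $\mathbb R_+$. Let the columns of $U(\zeta)$ be the Cauchy data of a basis of $K(\zeta)$; they are independent by Lemma 4. If $\dim K(\zeta)=\ell$, put
$$\Delta_p(\zeta)=\frac{|\det(VBU)|}{\det\big((WU)^*WU\big)^{1/2}} .$$
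This does not depend on the basis. If $\dim K(\zeta)\ne\ell$, put $\Delta_p(\zeta)=0$. The classical Lopatinskii–Shapiro condition is $\Delta_p>0$.

### 1.3. New results

**Theorem A.** *Assume (N) and (B). Then $\mathcal S=(L,B\gamma):\mathbb E\to\mathbb F\times\mathcal G$ is an isomorphism if and only if*

1. *$\inf_Z\Delta_p>0$, and*
2. *either $p\ge2$, or no $[\sigma_i]$ vanishes on a nonempty open subset of the quadrant.*

*If only $\Delta_p>0$ on $Z$, then $\mathcal S$ is an isomorphism onto the space of compatible data described in (6.1).*

Condition 2 holds for the usual directions $\sigma_i=\rho_y$ and $\sigma_i=|\tau|$. Neither condition involves $q$.

**Theorem B (admissibility is automatic).** *Let $P(\zeta,z)$ be a scalar polynomial in $z$. Let $\mathbf a$ be a Newton weight with $P/\mathbf a\in\mathcal M'$ and $\inf|P/\mathbf a|>0$. Let $P^+$ be the monic factor carrying the roots in the upper half-plane, and let $P^-=P/P^+$.*

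*On each of $\Omega_+$ and $\Omega_-$ there is a factorization into Newton weights*
$$\mathbf a=\mathbf a^+\mathbf a^-,\qquad\mathbf a^+=\prod_{j=1}^N(\varrho_j-iz),\qquad\varrho_1\le\dots\le\varrho_N,$$
*such that $P^\pm/\mathbf a^\pm\in\mathcal M'$ and $\inf|P^\pm/\mathbf a^\pm|>0$. The upper roots, ordered by modulus, satisfy $|z_j^+|\simeq\operatorname{Im}z_j^+\simeq\varrho_j$.*

*If $P$ is a polynomial in all variables and $w$ is a power of $|\tau|$, then on both halves $\mathbf a^+$ and $\mathbf a^-$ have the same slopes.*

For general symbols the two halves must be separated, as $P=z-i\operatorname{sgn}(\tau)\rho_1$ shows.

Under (N), Theorem B applies to $P=\det L\cdot\prod\mathbf s_i$ and $\mathbf a=\prod\mathbf t_j$. This $P$ has the same upper roots as $\det L$. We call the resulting $\varrho_1,\dots,\varrho_N$ the *stable scales* of $L$.

**Theorem C.** *Assume (N), and work on one of the halves $\Omega_\pm$.*

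*(a) Cut the quadrant into finitely many closed sectors with nonempty interior on which all $[\sigma_i]$ and $[\varrho_j]$ are linear. Suppose (B) holds, $p\ne2$, and $\mathcal S$ is an isomorphism. Then for each sector $\Sigma$ there are a permutation $\pi$ and constants $c_j\neq0$ with*
$$[\sigma_{\pi(j)}]=c_j[\varrho_j]\quad\text{on }\Sigma,\qquad j=1,\dots,N.\tag{1.2}$$

*(b) If $v_i=w_i\sigma_i^{-1/p}$ with $w_i,\sigma_i$ independent of $p$, then*
$$\Delta_p\simeq\Delta_2\cdot\Big(\prod\varrho_j\Big/\prod\sigma_i\Big)^{1/p-1/2}.$$

By (a), for $p\neq 2$ the interior operator dictates the directions of the boundary spaces. By (b), when $\prod\sigma_i\simeq\prod\varrho_j$, condition 1 for all $p$ follows from an $L^2$ estimate for an ordinary differential equation.

Section 7 recovers the theorem of [NS2] and gives two applications outside its scope.

## 2. Multipliers and traces

We use two known theorems. First, the Fourier multipliers satisfying $|\xi^\alpha\partial^\alpha m|\le1$ for $\alpha\in\{0,1\}^k$ form an $R$-bounded set on $L^p(\mathbb R^k)$ [KW, §5]. Second, an operator sequence $(M_k)$ between UMD spaces is an $L^q(\mathbb T)$-multiplier if $\{M_k\}$ and $\{k(M_{k+1}-M_k)\}$ are $R$-bounded [AB, Theorem 1.3]. Together they give:

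* **(M1)** Every $m\in\mathcal M'$ is a bounded multiplier on $Y(\mathbb R)$.
* **(M2)** If $m_s(\zeta)$ is smooth in $(s,\zeta)$, the map $F(s)\mapsto m_sF(s)$ has norm $\lesssim\sup_s\|m_s\|_{\mathcal M}$ on $Y(S)$.

For (M2), note that diagonal operators on $L^p(S;L^p)$ with entries in an $R$-bounded set are $R$-bounded, by Fubini's theorem.

Put $\Lambda(\zeta)=(\log\langle\xi'\rangle,\log|\tau|)$. Every weight satisfies
$$\log w=[w]\circ\Lambda+O(1).\tag{2.1}$$
The functions $\Theta^\alpha\log w$ and $\Theta^\alpha\Lambda$ are bounded for $\alpha\ne0$. In particular, bounded weights lie in $\mathcal M$. Both $\mathcal M$ and $\mathcal M'$ are stable under composition with smooth functions on $\mathbb C$.

The substitution $x=e^s$ gives
$$\|g\|_{X_\rho}=\|\psi(s+\log\rho)g\|_{Y(\mathbb R)},\qquad\psi(s)=\exp(s/p-e^s).$$
Here $\psi$ is a positive Schwartz function.

**Lemma 1.** *Let $\rho,\sigma$ be weights.*

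*(a) Let $c\ne0$ and $|\Theta^\alpha m|\lesssim\langle\log\sigma-c\log\rho\rangle^{-2}$. Then for every Schwartz function $\phi$,*
$$\|\phi(s+\log\sigma)mg\|_{Y(\mathbb R)}\lesssim\|g\|_{X_\rho}.$$
*In particular $m:X_\rho\to X_\sigma$ is bounded, and $\mathcal M$ acts boundedly on $X_\rho$.*

*(b) $X_\rho$ is a Banach space in which $C_c^\infty(Z)$ is dense.*

*(c) If $p=2$, then $X_\rho$ does not depend on $\rho$.*

*Proof.* (a) Put $m_{s,h}=m\,\phi(cs+\log\sigma)\,\psi(s+h+\log\rho)$. Since
$$h=(s+h+\log\rho)-c^{-1}(cs+\log\sigma)+c^{-1}(\log\sigma-c\log\rho),$$
we have $\|m_{s,h}\|_{\mathcal M}\lesssim\langle h\rangle^{-2}$. Also
$$\|\psi\|_2^2\;\phi(cs+\log\sigma)\,mg=\int_{\mathbb R}m_{s,h}\,\psi(s+h+\log\rho)g\,dh .$$
Apply (M2) for each $h$, integrate, and rescale $s$.

(b) $X_\rho$ is isometric to the closed subspace $\{(\partial+\rho)v=0\}$ of $Y(\mathbb R_+)$. Smooth cutoffs $\chi(\zeta/R)$ converge strongly to the identity on $Y(\mathbb R_+)$, so compactly supported $g$ are dense. By (a), multiplication by a function in $C_c^\infty$ is bounded in both directions between $X_\rho$ and $X_1$. The latter is the mean-zero part of $L^q(L^p)$, where $C_c^\infty(Z)$ is dense.

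(c) Define $T_\tau:L^2(\mathbb R^{n-1})\to L^2(\mathbb R^{n-1}\times\mathbb R)$ by $T_\tau g=\psi(s+\log\rho(\tau,\cdot))g$. Both $T_\tau$ and $\tau\partial_\tau T_\tau$ are uniformly bounded, and $T_\tau^*T_\tau=\|\psi\|_2^2$. Bounded sets of Hilbert space operators are $R$-bounded. Applying [AB] to $T_\tau$ and $T_\tau^*$ gives $X_\rho=X_1$. ∎

We have $a_kz^k/\mathbf a\in\mathcal M'$, and $\mathbf a=\sum m_ka_kz^k$ with $m_k\in\mathcal M$. By (M1), $\mathbf a:H^{\mathbf a}(\mathbb R)\to Y(\mathbb R)$ is an isomorphism. Under (N), $\tilde L^{-1}$ has entries in $\mathcal M'$. Hence
$$L:\prod H^{\mathbf t_j}(\mathbb R)\to\prod H^{\mathbf s_i}(\mathbb R)\quad\text{is an isomorphism.}\tag{2.2}$$

After a compact cutoff in $\zeta$, elements of $H^{\mathbf a}(S)$ lie in $W^{r,p}(S;L^p)$. So their traces $\partial^ku(0)$, $k<r$, exist as distributions on $Z$. If these traces vanish, extension by zero from a half-line stays in $H^{\mathbf a}$.

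**Lemma 2.** *The trace $\gamma:\mathbb E\to\mathcal E$ is bounded. There is a bounded operator $E:\mathcal E\to\prod H^{\mathbf t_j}(\mathbb R)$ with $\gamma E=1$. The same holds for any product of spaces $H^{\mathbf a}$.*

*Proof.* Let $\rho$ be any weight and let $\rho u,\partial u\in Y(\mathbb R_+)$. Put $v=(\partial+\rho)^{-1}1_{x>0}(\partial+\rho)u$. By (M1), $\rho v$ and $\partial v$ lie in $Y(\mathbb R)$. Moreover $v=0$ for $x<0$, so $u-v=e^{-x\rho}u(0)$ for $x>0$. Therefore
$$\|\rho^{1-1/p}u(0)\|_{X_\rho}\lesssim\|\rho u\|_{Y(\mathbb R_+)}+\|\partial u\|_{Y(\mathbb R_+)}.\tag{2.3}$$
Applying this to $a_{k+1}\partial^ku$ with $\rho=\rho_{y_{k+1}}$ bounds $\gamma$.

Choose $\theta_k\in C_c^\infty(\mathbb R)$ equal to $x^k/k!$ near $0$. For each component put
$$Eb=\sum_{k<r}\rho_{y_{k+1}}^{-k}\,\theta_k(x\rho_{y_{k+1}})\,b_k .$$
Then $\gamma E=1$. With $\rho=\rho_{y_{k+1}}$, applying $a_j\partial^j$ to the $k$-th term gives
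$$\frac{a_j\rho^{j-k}}{a_k}\;\rho^{1/p}\theta_k^{(j)}(x\rho)\;\big(a_k\rho^{-1/p}b_k\big).$$
The first factor is a weight bounded by $1$, because the slopes increase. Now use Lemma 1(a) with $\phi(s)=e^{s/p}\theta_k^{(j)}(\pm e^s)$. ∎

Consequently $\operatorname{ext}u=E\gamma u+1_{x>0}(u-E\gamma u)$ is a bounded extension operator. As $L$ is a differential operator in $x$, (2.2) shows that $L:\mathbb E\to\mathbb F$ is bounded and has the bounded right inverse
$$Qf=(L^{-1}\operatorname{ext}f)|_{x>0}.$$

**Frozen estimates.** Fix $\zeta\in\Omega$, and replace $Y(S)$ by $L^p(S)$ and $X_\rho$ by $\mathbb C$. The same proofs, using the one-dimensional Mikhlin theorem, give (2.2) and Lemma 2 with constants independent of $\zeta$. We write $|u|_p$ for the frozen $\mathbb E$-norm.

**Remark 3.** Let $p=q$ and $w=|\tau|^c$. The extension operator shows that $H^{\mathbf a}(\mathbb R_+)$ is the space $\overline H^{\mu,p}_\perp$ of [NS2], with $\mu=co_\infty+\sum o_{y_k}$.

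Next let $H^{w_0},H^{w_1}$ be the boundary potential spaces with weights $w_0,w_1$, and put $\sigma=w_0/w_1$. By the trace method [T, §1.8], $(H^{w_1},H^{w_0})_{1-1/p,p}$ consists of the values $u(0)$ with $w_0u,\,w_1\partial u\in Y(\mathbb R_+)$. By (2.3) and the extension $\theta_0(x\sigma)g$, it equals $w_0^{-1}\sigma^{1/p}X_\sigma$. So our spaces include all those of [NS2, Theorem 5.13].

## 3. Proof of Theorem B

Grouping roots by the edges of the Newton polygon goes back to [DMV, DV1]. We work on $\Omega_+$. Write $P=c\prod_{j=1}^r(z-z_j)$ with $|z_1|\le\dots\le|z_r|$. Letting $z\to\infty$ shows that the degree is indeed $r$ and that $|c|\simeq w$.

**Step 1: sizes of the roots.** For $R>0$ there is $t\in[-R,R]$ at distance at least $R/(2r)$ from every root. For this $t$ we have $|t-z_j|\simeq R+|z_j|$. Hence $\max_{[-R,R]}|P|\simeq|c|\prod(R+|z_j|)$, and so
$$\prod_j(R+|z_j|)\simeq\prod_j(R+\rho_{y_j}).\tag{3.1}$$
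Divide by $R^k$ and take the infimum over $R$. This gives $\prod_{j>k}|z_j|\simeq\prod_{j>k}\rho_{y_j}$ for every $k$. Thus $|z_j|\simeq\rho_{y_j}$.

By (3.1), $\prod|t-z_j|\gtrsim\prod(|t|+|z_j|)$ for real $t$. Each factor on the left is at most the corresponding factor on the right. So $|t-z_j|\gtrsim|t|+|z_j|$ for each $j$. In particular $|\operatorname{Im}z_j|\ge2\varepsilon|z_j|$ for a fixed $\varepsilon>0$.

**Step 2: which slopes belong to upper roots.** Choose $C>1$ so large that $|z_k|<|z_{k+1}|$ on
$$O_k=\{\zeta\in\Omega_+:\rho_{y_{k+1}}>C\rho_{y_k}\},\qquad0<k<r .$$
Put $O_0=O_r=\Omega_+$. If $y_k=y_{k+1}$, then $O_k$ is empty. Otherwise it is given by
$$(C-1)\langle\xi'\rangle<\tau^{y_{k+1}}-C\tau^{y_k}.$$
The right side increases where it is positive. So $O_k$ is connected and contains $(\tau,0)$ for large $\tau$. By continuity of the roots, the number $n_k$ of upper roots among $z_1,\dots,z_k$ is constant on $O_k$.

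Fix a point $\zeta_*$ in all nonempty $O_k$, and let $\mathcal J=\{j:\operatorname{Im}z_j(\zeta_*)>0\}$. Given any $\zeta$, cut $\{1,\dots,r\}$ into blocks after those $k$ for which $\zeta\in O_k$. Within a block all $\rho_{y_j}(\zeta)$ are comparable. The number of upper roots in a block is a difference of two numbers $n_k$, so it equals the number of elements of $\mathcal J$ in the block.

Let $\varrho_1\le\dots\le\varrho_N$ be the weights $\rho_{y_j}$, $j\in\mathcal J$. We have shown $|z_j^+|\simeq\operatorname{Im}z_j^+\simeq\varrho_j$. By Step 1, $|P^\pm|\simeq|\mathbf a^\pm|$ on the real axis.

**Step 3: derivatives.** The coefficients of $P^+$ are smooth, since the power sums of its roots are contour integrals of $z^k\partial_zP/P$.

A polynomial of degree at most $r$ is bounded on $|z|\le R$ by a constant times its maximum on $[-R,R]$. Hence $|\Theta^\beta P|\lesssim w\prod(|z|+\rho_{y_j})$ for complex $z$.

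Let $\Gamma$ be the boundary of the union of the discs $|z-z_j^+|<\varepsilon|z_j^+|$. On $\Gamma$ we have $|z-z_j|\gtrsim|z|+|z_j|$ for all roots. So each $\Theta^\beta P/P$ is uniformly bounded on $\Gamma$, and therefore so is $\Theta^\alpha\log P$ for $\alpha\ne0$.

Now $\Theta^\alpha\log P^-$ is holomorphic in the upper half-plane. The function $\Theta^\alpha\log P^+$ is rational, vanishes at infinity, and has poles only at the upper roots. For real $t$, Cauchy's formula gives
$$\Theta^\alpha\log P^+(t)=\frac1{2\pi i}\int_\Gamma\frac{\Theta^\alpha\log P(z)}{t-z}\,dz .\tag{3.2}$$
On the $j$-th circle, $|t-z|\ge\varepsilon|z_j^+|$. So the integral is uniformly bounded, and $|\Theta^\alpha P^+|\lesssim|\mathbf a^+|$. Markov's inequality on $[-|t|,|t|]$ gives the same bound for $t\partial_t\Theta^\alpha P^+$. Thus $P^+/\mathbf a^+\in\mathcal M'$, and by division $P^-/\mathbf a^-\in\mathcal M'$.

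**Step 4: differential operators.** Let $P$ be a polynomial in $(\tau,\xi)$, where $\xi=(\xi',z)$, and let $w$ be a power of $|\tau|$. Take $k\ge1$ with $O_k\ne\emptyset$. Choose an irrational $\beta\in(y_k,y_{k+1})$, where $y_{r+1}=\infty$.

By irrationality, there is an exponent $e$ such that $\tau^{-e}P(\tau,\tau^\beta\xi)$ converges, as $\tau\to\infty$, to a nonzero homogeneous polynomial $h(\xi)$. From $|P|\simeq|\mathbf a|$ we get $|h(\xi)|\simeq|\xi|^k$.

Let $\omega\in\mathbb R^{n-1}$ be a unit vector. Then $(\tau,\tau^\beta\omega)\in O_k$ for large $\tau$. By Hurwitz's theorem, the $k$ smallest roots at this point, divided by $\tau^\beta$, converge to the roots of $h(\omega,\cdot)$. So both $h(\omega,\cdot)$ and $h(-\omega,\cdot)$ have $n_k$ upper roots. Since $h(-\omega,z)=\pm h(\omega,-z)$, we get $n_k=k/2$. Hence exactly half the copies of each slope belong to $\mathbf a^+$. The argument on $\Omega_-$ is the same. ∎

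The proof works on $|\tau|\ge\lambda$ for any $\lambda>0$, with the same slopes. Formula (3.2) also holds with any $\partial_\zeta^\alpha$, $\alpha\neq0$, in place of $\Theta^\alpha$. So polynomial bounds on all derivatives pass from $P$ to $P^\pm$, as required in [NS2, Definition 5.12].

## 4. The Calderón projector

We replace the factorization of the system by a projector of Calderón–Seeley type [S]. The function $1_{\Omega_+}$ lies in $\mathcal M$, so every space and operator splits according to the sign of $\tau$. **In Sections 4–6 we work on $\Omega_+$**; the other half is identical.

By the Smith normal form of $L(\zeta,\cdot)$, the space $K(\zeta)$ has dimension $N$, and $D$ acts on it with eigenvalues $z_1^+,\dots,z_N^+$. Since $\det L$ has no real roots, $K(\zeta)$ is the kernel of the frozen operator for every $p$.

On $\prod H^{\mathbf s_i}(\mathbb R)$ define the bounded operator $Jf=1_{x<0}(f-E\gamma f)$. Put
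$$\mathcal K=L^{-1}JLE,\qquad\Pi=\gamma\mathcal K .$$
The frozen version of this formula defines a $d\times d$ matrix $\Pi(\zeta)$, which does not depend on $p$.

**Lemma 4.** *$\Pi$ is a bounded projection on $\mathcal E$, and $\gamma$ maps $\ker(L:\mathbb E\to\mathbb F)$ isomorphically onto $\Pi\mathcal E$. The operator $\Pi$ is multiplication by $\Pi(\zeta)$, which projects onto $\gamma K(\zeta)$. For every $p$, the matrix $\tilde\Pi=W\Pi W^{-1}$ has entries in $\mathcal M$, and*
$$|u|_p\simeq|W\gamma u|\qquad(u\in K(\zeta)).$$

*Proof.* The function $L\mathcal Kb=JLEb$ vanishes for $x>0$, so $\mathcal Kb|_{x>0}\in\ker L$.

If $f$ vanishes on one half-line, then $\gamma f=0$. Hence $Jf=0$ if $f$ vanishes for $x<0$, and $Jf=f$ if $f$ vanishes for $x>0$.

Let $u\in\ker L$. Write $E\gamma u=\operatorname{ext}u+v$, where $v=0$ for $x<0$. Then $JLv=0$ and $JL\operatorname{ext}u=L\operatorname{ext}u$. So $\mathcal K\gamma u=\operatorname{ext}u$. This proves the first sentence of the lemma. The frozen argument gives the range of $\Pi(\zeta)$ and the norm equivalence.

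For $b\in C_c^\infty(Z_+)^d$, all the functions involved also lie in the spaces with $p=q=2$. There the operators act separately for each $\zeta$, by Plancherel's theorem. By density, $\Pi$ is multiplication by $\Pi(\zeta)$ on $\mathcal E$.

The frozen operators $L,L^{-1},E,J$ depend smoothly on $\zeta$. Their derivatives $\Theta^\alpha$ obey the same uniform bounds as the operators themselves:

* For $L^{\pm1}$ this follows from (N) and Mikhlin's theorem.
* $\Theta^\alpha E$ is a sum of terms of the same form as those of $E$, with other profiles in $C_c^\infty$ and bounded coefficients.
* For $\alpha\ne0$ we have $\Theta^\alpha J=-1_{x<0}(\Theta^\alpha E)\gamma$ and $\gamma\Theta^\alpha E=0$.

By Leibniz's rule, $W(\Theta^\alpha\Pi)W^{-1}$ is bounded. Hence $\tilde\Pi$ has entries in $\mathcal M$. ∎

For a set $I$ of $N$ trace indices, let $\iota_I:\mathbb C^I\to\mathbb C^d$ be the inclusion. Consider the principal minor $d_I=\det\Pi_{II}=\det\tilde\Pi_{II}\in\mathcal M$. Since $\Pi(\zeta)$ is a projection of rank $N$,
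$$\sum_{|I|=N}d_I=1.\tag{4.1}$$

**Lemma 5.** *List $I=\{\kappa_1,\dots,\kappa_N\}$ so that $\rho_{\kappa_1}\le\dots\le\rho_{\kappa_N}$. For each $\varepsilon>0$, we have $\rho_{\kappa_j}\simeq\varrho_j$ on $\{|d_I|\ge\varepsilon\}$.*

*Proof.* On this set $\tilde\Pi_{II}^{-1}$ is bounded, and the columns of $\tilde\Pi\iota_I$ span the range of $\tilde\Pi$. So every $b$ in that range satisfies $b=\tilde\Pi\iota_I\tilde\Pi_{II}^{-1}b_I$. By Lemma 4, for every $p$,
$$|u|_p\simeq\sum_{\kappa\in I}a_\kappa\rho_\kappa^{-1/p}|\gamma_\kappa u|\qquad(u\in K(\zeta)).\tag{4.2}$$

We compare $p=2$ with $p=4$. Suppose $\prod_{l=1}^h(D-z_l)f=0$ on $\mathbb R_+$, with $0<\mu\le\operatorname{Im}z_l\le\nu$. We claim that
$$\mu^{1/4}\|f\|_2\lesssim\|f\|_4\lesssim\nu^{1/4}\|f\|_2,\tag{4.3}$$
with constants depending only on $h$. The Fourier transform of $1_{x>0}f$ lies in the span of the orthonormal Takenaka–Malmquist functions
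$$e_l(t)=\frac{(\operatorname{Im}z_l/\pi)^{1/2}}{t-z_l}\prod_{k<l}\frac{t-\bar z_k}{t-z_k},\qquad l=1,\dots,h.$$
Since $\|e_l\|_{4/3}\lesssim\nu^{1/4}$, the Hausdorff–Young inequality gives the upper bound. Since $|e_l'|\le2h|e_l|/\mu$, we have $\|xf\|_2\lesssim\|f\|_2/\mu$. So at least half of the $L^2$ mass of $f$ lies in an interval $[0,C/\mu]$. Hölder's inequality gives the lower bound.

Take a $j$-dimensional $D$-invariant subspace of $K(\zeta)$ with eigenvalues $z_1^+,\dots,z_j^+$. It contains $u\ne0$ with $\gamma_{\kappa_l}u=0$ for all $l<j$. Apply (4.3) to the components of $u$ and their derivatives, and use (4.2):
$$\rho_{\kappa_j}^{1/4}|u|_2\lesssim|u|_4\lesssim\varrho_j^{1/4}|u|_2 .$$
Likewise, an invariant subspace with eigenvalues $z_j^+,\dots,z_N^+$ contains $u\neq0$ with $\gamma_{\kappa_l}u=0$ for all $l>j$. For this $u$ we get $\varrho_j^{1/4}|u|_2\lesssim|u|_4\lesssim\rho_{\kappa_j}^{1/4}|u|_2$. ∎

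## 5. Multipliers between different directions

Fix $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbb R^{n-1})$ and $\|\varphi\|_p=1$. For $\zeta\in Z_+$ put
$$e_\zeta^\epsilon(t,x')=\epsilon^{(n-1)/p}\varphi(\epsilon x')\,e^{i\zeta\cdot(t,x')}.$$
If $m$ is smooth on $Z_+$, then as $\epsilon\to0$,
$$\psi(s+\log\sigma)\,m\,e_\zeta^\epsilon=\psi(s+\log\sigma(\zeta))\,m(\zeta)\,e_\zeta^\epsilon+o(1)\quad\text{in }Y(\mathbb R).\tag{5.1}$$
To see this, put $h_s=\psi(s+\log\sigma)m$. After demodulation and rescaling, the error has Fourier transform $(h_s(\tau,\xi'+\epsilon\eta)-h_s(\zeta))\hat\varphi(\eta)$. This is $O(\epsilon\langle s\rangle^{-2})$ in every $C^k$ norm.

For each $\lambda\in\mathbb N^2$, fix $\zeta_\lambda\in Z_+$ with $|\Lambda(\zeta_\lambda)-\lambda|\le1$. Call $\mathcal A\subset\mathbb N^2$ *thick* if
$$\limsup_{H\to\infty}H^{-2}\,|\mathcal A\cap[1,H]^2|>0 .$$
The lattice points of a sector form a thick set. Any finite partition of a thick set has a thick part.

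**Lemma 6.** *Let $[\rho]$ and $[\sigma]$ be linear on a sector $\Sigma$. Let $m$ be smooth on $Z_+$ and bounded as an operator $X_\rho\to X_\sigma$. Suppose $|m(\zeta_\lambda)|\ge c>0$ on a thick set $\mathcal A\subset\Sigma$. Then, on $\Sigma$,*
$$[\rho]\in\mathbb R[\sigma]\ \text{ if }p>2,\qquad[\sigma]\in\mathbb R[\rho]\ \text{ if }p<2 .$$

*Proof.* For a finite set $F\subset\mathcal A$ put
$$\mathcal N_\rho(F)=\Big\|\Big(\sum_{\lambda\in F}\psi(s+\log\rho(\zeta_\lambda))^2\Big)^{1/2}\Big\|_{L^p(ds)} .$$
Apply $m$ to $\sum_{\lambda\in F}\pm e^\epsilon_{\zeta_\lambda}$ and average over the signs. The modulus $|e_\zeta^\epsilon|$ does not depend on $\zeta$. So (5.1) and the Kahane–Khintchine inequalities in $L^q(L^p)$ give
$$\mathcal N_\sigma(F)\lesssim\mathcal N_\rho(F),\tag{5.2}$$
uniformly in $F$.

By (2.1), the following two estimates hold, and likewise for $\sigma$.

* If the integer part of $[\rho]$ is constant on $F$, then $\mathcal N_\rho(F)\simeq|F|^{1/2}$. Indeed, all the shifts of $\psi$ lie in an interval of bounded length.
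* If the integer part of $[\rho]$ is injective on $F$, then $\mathcal N_\rho(F)\simeq|F|^{1/p}$. Indeed, each unit interval contains $O(1)$ shifts. So the integrand is $\gtrsim1$ on a set of measure $\gtrsim|F|$. It is also at most the sum of the translates of $\psi$, which is bounded and has integral $O(|F|)$.

Now let $\alpha,\beta$ be linear forms with $\beta\notin\mathbb R\alpha$. We claim that $\mathcal A$ has arbitrarily large finite subsets on which $\lfloor\alpha\rfloor$ is constant and $\lfloor\beta\rfloor$ is injective. If $\alpha=0$, replace it by any form independent of $\beta$. Then $\lfloor\alpha\rfloor$ takes $O(H)$ values on $[1,H]^2$. So, along a sequence $H\to\infty$, one of its level sets contains $\gtrsim H$ points of $\mathcal A$. The map $(\lfloor\alpha\rfloor,\lfloor\beta\rfloor)$ has fibres of bounded size in $\mathbb N^2$, and the claim follows.

If $[\rho]\notin\mathbb R[\sigma]$, then (5.2) gives $|F|^{1/2}\lesssim|F|^{1/p}$ for arbitrarily large $F$, so $p\le2$. If $[\sigma]\notin\mathbb R[\rho]$, it gives $|F|^{1/p}\lesssim|F|^{1/2}$, so $p\ge2$. ∎

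## 6. Proofs of Theorems A and C

**Step 1: reduction to the boundary.** By Lemma 4, $(f,b)\mapsto Qf+\mathcal Kb|_{x>0}$ is an isomorphism $\mathbb F\times\Pi\mathcal E\to\mathbb E$. In these coordinates,
$$\mathcal S(f,b)=(f,\ B\gamma Qf+Bb).$$
So $\mathcal S$ is an isomorphism if and only if $\tilde B:\tilde\Pi\mathcal X\to\mathcal Y$ is one. When $N=\ell$, the number $\Delta_p(\zeta)$ is the product of the singular values of $\tilde B(\zeta)$ restricted to $\operatorname{ran}\tilde\Pi(\zeta)$.

Suppose $\Delta_p>0$ on $Z_+$. Then this restriction has an inverse $\mathcal R(\zeta)$, which is smooth on $Z_+$. It satisfies $\tilde B\mathcal R=1$, $\tilde\Pi\mathcal R=\mathcal R$ and $\mathcal R\tilde B\tilde\Pi=\tilde\Pi$. Hence $\mathcal S$ is injective, and
$$\begin{gathered}\operatorname{ran}\mathcal S=\{(f,g)\in\mathbb F\times\mathcal G:\ \mathcal RV(g-B\gamma Qf)\in\mathcal X\},\\ \|u\|_{\mathbb E}\simeq\|f\|_{\mathbb F}+\|\mathcal RV(g-B\gamma Qf)\|_{\mathcal X}.\end{gathered}\tag{6.1}$$
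This proves the last sentence of Theorem A. It also shows that $\mathcal S$ is an isomorphism exactly when $\mathcal R:\mathcal Y\to\mathcal X$ is bounded.

**Step 2: condition 1 is necessary.** Let $\mathcal S$ be an isomorphism. Then $\|\tilde\Pi b\|_{\mathcal X}\lesssim\|\tilde B\tilde\Pi b\|_{\mathcal Y}$. Insert $b=b_0e_\zeta^\epsilon$ with $b_0\in\mathbb C^d$, and use (5.1). This gives
$$|\tilde\Pi(\zeta)b_0|\lesssim|\tilde B(\zeta)\tilde\Pi(\zeta)b_0|\qquad\text{uniformly in }\zeta\in Z_+ .$$
So $\tilde B\tilde\Pi$ has constant rank $N$ on $Z_+$. The orthogonal projection onto the complement of its range is therefore smooth. This projection annihilates $\tilde B\tilde\Pi\mathcal X=\mathcal Y\supset C_c^\infty(Z_+)^\ell$, so it is zero. Thus $\ell=N$ and $\inf\Delta_p>0$.

In Steps 3–5 we assume condition 1.

**Step 3: local frames.** Let $\varepsilon=\binom dN^{-1}$ and $\Omega_I=\{|d_I|\ge\varepsilon/2\}$. By (4.1), $\max_I|d_I|\ge\varepsilon$ everywhere. Taking smooth functions of the $d_I$, we obtain:

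* a partition of unity $\chi_I\in\mathcal M$ with $\operatorname{supp}\chi_I\subset\Omega_I$;
* functions $\theta_I\in\mathcal M$ equal to $1$ on $\Omega_I$ and supported in $\{|d_I|\ge\varepsilon/4\}$.

Put $\mathcal X_*=\prod_jX_{\varrho_j}$. By Lemmas 1(a), 4 and 5, the operators
$$A_I=\tilde\Pi\iota_I\theta_I:\mathcal X_*\to\mathcal X,\qquad C_I=\theta_I\iota_I^{\top}:\mathcal X\to\mathcal X_*,\qquad M_I=\tilde BA_I:\mathcal X_*\to\mathcal Y$$
are bounded and have entries in $\mathcal M$. On $\Omega_I$ the columns of $A_I$ form a basis of $\operatorname{ran}\tilde\Pi$, and $\det(A_I^*A_I)\simeq1$ by the Cauchy–Binet formula. Therefore, on $\Omega_I\cap Z_+$,
$$|\det M_I|\simeq\Delta_p\simeq1,\qquad\mathcal R=A_IM_I^{-1},\qquad|\det(C_I\mathcal R)|=\frac{|d_I|}{|\det M_I|}\simeq1.\tag{6.2}$$
In particular, the entries of $\mathcal R$ are bounded functions.

**Step 4: matching of directions.** Let $p\ne2$, and let $\Sigma$ be one of the sectors in Theorem C(a). For each $\lambda\in\Sigma\cap\mathbb N^2$, choose $I$ with $\zeta_\lambda\in\Omega_I$, and expand $\det M_I(\zeta_\lambda)$. The entries are bounded, so by (6.2) there is a permutation $\pi$ with
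$$|(M_I)_{\pi(j),j}(\zeta_\lambda)|\gtrsim1\quad\text{for all }j .$$
One pair $(I,\pi)$ occurs for a thick set of $\lambda$. Apply Lemma 6 to the corresponding entries, which are bounded operators $X_{\varrho_j}\to X_{\sigma_{\pi(j)}}$. Note that $[\varrho_j]$ is a nonzero form on $\Sigma$.

* If $p>2$, we get $[\varrho_j]\in\mathbb R[\sigma_{\pi(j)}]$. This is (1.2).
* If $p<2$, we get $[\sigma_{\pi(j)}]\in\mathbb R[\varrho_j]$. Under condition 2, this is (1.2).

Suppose instead that $p<2$ and $\mathcal S$ is an isomorphism. Then $C_I\mathcal R:\mathcal Y\to\mathcal X_*$ is bounded. By (6.2), the same argument applies to these matrices. It gives $[\varrho_j]\in\mathbb R[\sigma_{\pi(j)}]$ for some $\pi$, which is again (1.2). Since (1.2) on all sectors implies condition 2, that condition is necessary. We have also proved Theorem C(a).

**Step 5: sufficiency.** Assume conditions 1 and 2, and first let $p\ne2$. By Step 4, (1.2) holds on every sector.

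Mollify the indicator functions of neighbourhoods of the sectors, and compose with $\Lambda$. This yields a partition of unity $\chi_\Sigma\in\mathcal M$ and functions $\theta_\Sigma\in\mathcal M$ equal to $1$ on $\operatorname{supp}\chi_\Sigma$. We can arrange that $\Lambda(\operatorname{supp}\theta_\Sigma)$ lies within a bounded distance of $\Sigma$.

Order functions are Lipschitz. So (1.2) and (2.1) show that $\log\sigma_{\pi(j)}-c_j\log\varrho_j$ is bounded on $\operatorname{supp}\theta_\Sigma$. By Lemma 1(a), the operator
$$T:\mathcal Y\to\mathcal X_*,\qquad(Tg)_j=\theta_\Sigma\,g_{\pi(j)},$$
is bounded. If $p=2$, we take $T=1$ and a single function $\chi_\Sigma=1$, by Lemma 1(c).

The matrix $G=M_IT$ has entries in $\mathcal M$ and maps $\mathcal Y$ boundedly *into itself*. By the Cayley–Hamilton theorem, its adjugate is a polynomial in $G$ with scalar coefficients in $\mathcal M$. So $\operatorname{adj}G$ is bounded on $\mathcal Y$.

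On $Z_+\cap\operatorname{supp}(\chi_I\chi_\Sigma)$ we have $|\det G|\ge c>0$. Choose $\Phi\in C^\infty(\mathbb C)$ with $\Phi(\omega)=1/\omega$ for $|\omega|\ge c$. Then $\Phi(\det G)\in\mathcal M$, and by (6.2),
$$\chi_I\chi_\Sigma\,\mathcal R=A_I\,T\,\chi_I\chi_\Sigma\,\Phi(\det G)\operatorname{adj}G\qquad\text{on }Z_+ .$$
The right side is bounded from $\mathcal Y$ to $\mathcal X$. Summing over the finitely many $I$ and $\Sigma$ shows that $\mathcal R$ is bounded. This proves Theorem A.

**Step 6: Theorem C(b).** If $N\ne\ell$, both sides vanish. Otherwise take $U=\Pi\iota_I$ on $\Omega_I$. Then $WU=\tilde\Pi\iota_IW_{II}$, so the denominator of $\Delta_p$ is comparable to $\det W_{II}$. Hence
$$\Delta_p\simeq|\det BU|\;\frac{\prod_iw_i}{\prod_{\kappa\in I}a_\kappa}\;\Big(\frac{\prod_{\kappa\in I}\rho_\kappa}{\prod_i\sigma_i}\Big)^{1/p}.$$
Only the last factor depends on $p$. Lemma 5 finishes the proof. ∎

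## 7. Consequences

### 7.1. The scalar theorem of Neuttiens and Sauer

Let $L=P$ be as in Theorem B, with $\mathbf t=\mathbf a\mathbf s$. The matrix $\mathfrak{BC}$ consists of the rows of $B$ and those of the matrix $\mathfrak C$ defined by $\gamma P^+u=\mathfrak C\gamma u$. Let $W'$ be the matrix of trace weights of $H^{\mathbf a^-\mathbf s}$.

We have $\mathfrak C=\gamma P^+E$, with right inverse $\gamma(P^+)^{-1}E$. By Theorem B and the frozen estimates, all singular values of $W'\mathfrak CW^{-1}$ are comparable to $1$. Its kernel is $W\gamma K(\zeta)$. Therefore
$$\Delta_p\simeq|\det\mathfrak{BC}|\,\frac{\det V\det W'}{\det W}.$$
By Remark 3, the weight $\det W/(\det V\det W')$ has order function $(1-\frac1p)\delta_0+\frac1p\delta_1$. So condition 1 says that $|\det\mathfrak{BC}|$ is bounded below on $Z$ by a multiple of this one weight.

The two upper bounds assumed in [NS2] give
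$$|\Theta^\alpha\tilde B_{i\kappa}|\lesssim(\rho_\kappa/\sigma_i)^{1/p}\min(1,\sigma_i/\rho_\kappa),$$
which implies (1.1). Thus the first part of their theorem is a case of (6.1). The hypotheses of the second part give condition 1 for every $p$. Theorems A and C(a) with $p=3$ then show that no $[\sigma_i]$ vanishes on an open set. So their theorem follows, now in $L^q(L^p)$ and without assuming admissibility.

### 7.2. Well-posedness can depend on $p$

Let $0<\beta<\frac12$, and consider
$$\partial_tu-\Delta u=f\in L^q(W^{1,p}),\qquad\partial_t^\beta u-\partial_nu=g\ \text{ at }x_n=0 .$$
Write $\rho=\rho_{1/2}$. Here $\mathbf s=\rho_0-iz$ and $\mathbf t=(\rho_0-iz)(\rho-iz)^2$, so
$$W=\operatorname{diag}\big(\rho_0^{1-1/p}\rho^2,\ \rho^{2-1/p},\ \rho^{1-1/p}\big),\qquad B=\big((i\tau)^\beta,\,-1,\,0\big).$$
With $\omega=(i\tau+|\xi'|^2)^{1/2}$ we have $U=(1,-\omega,\omega^2)^\top$. Then $|WU|\simeq\rho^{3-1/p}$ and $|BU|\simeq\rho$. So $\Delta_p\simeq v\rho^{-2+1/p}$.

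* **If $p<1/(2\beta)$, the problem is well posed** with the Neumann data space $v=\rho^{2-1/p}$, $\sigma=\rho$. Indeed, $\Delta_p\simeq1$. The first entry of $\tilde B$ and its $\Theta$-derivatives are $O(\rho^{2\beta-1/p})$, so (1.1) holds.
* **If $p>1/(2\beta)$, it is ill posed for every choice of $v$ and $\sigma$.** If $B$ is bounded, then (5.1) shows that $\tilde B$ is bounded on $Z$. Its nonzero entries are locally constant multiples of weights, so (B) holds. Condition 1 then forces $v\gtrsim\rho^{2-1/p}$. But then the first entry of $\tilde B$ has modulus $\gtrsim|\tau|^{\beta-1/(2p)}$ at $\xi'=0$, a contradiction.

The hypotheses of [NS2, Theorem 5.13] do not involve $p$. So its second part cannot apply to this problem for any $p$.

### 7.3. The anisotropic Cahn–Hilliard–Gurtin system

Let $A$ be a real symmetric matrix, $a,c\in\mathbb R^n$ and $\beta>0$. Assume the strict form of Gurtin's dissipation inequality [G]: the form $\beta r^2+r(a+c)\cdot y+Ay\cdot y$ is positive definite on $\mathbb R\times\mathbb R^n$. Consider
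$$\begin{aligned}\partial_tu-\operatorname{div}(A\nabla\mu+a\,\partial_tu)&=f_1,&\qquad\partial_nu|_{x_n=0}&=g_1,\\ \mu-c\cdot\nabla\mu-\beta\partial_tu+\Delta u&=f_2,&e_n\cdot(A\nabla\mu+a\,\partial_tu)|_{x_n=0}&=g_2 .\end{aligned}\tag{7.1}$$
Wilke's treatment of the initial value problem [W] requires $c_n=0$. The result in [NS2] covers $a=0$, $A=1$, $\beta=1$ and $p=q$, with any $c$.

With $\rho=\rho_{1/2}$, take
$$\mathbf t_1=(\rho_0-iz)(\rho-iz)^2,\qquad\mathbf t_2=(\rho_0-iz)^2,\qquad\mathbf s_1=1,\qquad\mathbf s_2=\rho_0-iz .$$
Thus $u\in W^{1,q}(W^{1,p})\cap L^q(W^{3,p})$ and $\mu\in L^q(W^{2,p})$.

**Corollary D.** *For all $1<p,q<\infty$, problem (7.1) defines an isomorphism*
$$\mathbb E\to\mathbb F\times\rho^{-2+1/p}X_\rho\times\rho_0^{-1+1/p}X_{\rho_0}.$$

*Proof.* We have
$$\det L=|\xi|^2A\xi\cdot\xi+\tau(a+c)\cdot\xi+i\tau\big(1+\beta A\xi\cdot\xi-(a\cdot\xi)(c\cdot\xi)\big).$$
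For $\xi\ne0$, positivity gives $(a\cdot\xi)(c\cdot\xi)\le\frac14((a+c)\cdot\xi)^2<\beta A\xi\cdot\xi$. So $|\det L|\simeq\langle\xi\rangle^2(|\tau|+|\xi|^2)$, and (N) holds.

By Theorem B, applied to $\det L$, the stable scales are $\rho_0$ and $\rho$. The nonzero entries of $\tilde B$ lie in $\mathcal M$ and connect equal directions, so (B) holds. By Theorems A and C(b), it suffices to prove $\inf\Delta_2>0$.

Freeze $\zeta$, use $L^2(\mathbb R_+)$ norms, and write $\nabla=(i\xi',\partial)$ and $\dot u=i\tau u$. First let $g=0$, and put
$$F=\|f_1\|+\rho_0\|f_2\|+\|\partial f_2\|,\qquad M=\|\nabla\mu\|+\|\dot u\|+\|f_2\| .$$
Testing the second equation with $u$ and with $\mu$ gives
$$\|\nabla u\|^2\lesssim M(\|\mu\|+M),\qquad\|\mu\|^2\lesssim M(\|\mu\|+\|\nabla u\|).$$
So $\|\mu\|\lesssim M$. Since also $|\xi'|\|\mu\|\le M$, we have $\rho_0\|\mu\|\lesssim M$.

Test the first equation with $\mu$ and the second with $\dot u$. Subtracting the real parts gives
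$$(A\nabla\mu,\nabla\mu)+\operatorname{Re}(\dot u,(a+c)\cdot\nabla\mu)+\beta\|\dot u\|^2=\operatorname{Re}\big[(f_1,\mu)-(f_2,\dot u)\big].$$
Hence $M^2\lesssim\|f_1\|\|\mu\|+\|f_2\|M$, and so $\rho_0M\lesssim F$.

The first equation now reads $A_{nn}\partial^2\mu+a_n\partial\dot u=O(F)$. Differentiate the second equation in $x$ and eliminate $\partial^2\mu$. With $\beta'=\beta-a_nc_n/A_{nn}>0$, we obtain
$$(i\beta'\tau-\Delta)\partial u=O(F),\qquad(i\beta\tau-\Delta)u=O(M),\qquad\partial u(0)=0 .$$
Odd and even reflection and Plancherel's theorem give
$$\rho_0\rho^2\|u\|+\rho^2\|\partial u\|+\rho\|\partial^2u\|+\|\partial^3u\|\lesssim F .$$
Then also $\|\partial^2\mu\|\lesssim F$. Thus $|(u,\mu)|_2\lesssim F$ whenever $g=0$.

Finally let $\mathbf u\in K(\zeta)$. The columns of $\tilde B$ belonging to $\partial u(0)$ and $\partial\mu(0)$ form the matrix $\operatorname{diag}(1,A_{nn})$. So there is $b$ with $Bb=B\gamma\mathbf u$ and $|Wb|\lesssim|VB\gamma\mathbf u|$. Applying the estimate just proved to $\mathbf u-Eb$ gives $|W\gamma\mathbf u|\lesssim|VB\gamma\mathbf u|$. Since $\dim K(\zeta)=2$, this yields $\inf\Delta_2>0$. ∎
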